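# Which derived equivalent Brauer graph algebras are related by Kauer moves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Kauer moves describe the silting mutations of a Brauer graph algebra when its multiplicities are invertible in the base field [So23, So24]. We remove this hypothesis and determine the exact converse. Two Brauer graph algebras are related by such moves if and only if they are derived equivalent and two further invariants, hyperellipticity and a parity, agree. A derived equivalence class splits into at most three mutation classes, and it does not split when the graphs have at least three vertices. The proof identifies mutation classes with connected components of strata of meromorphic quadratic differentials.

## Introduction

Brauer graph algebras are symmetric algebras attached to ribbon graphs whose vertices carry multiplicities; see [Sch] for a survey. They are closed under derived equivalence [AZ], and Opper and Zvonareva classified them up to derived equivalence by numerical data of the graph [OZ].

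The basic explicit derived equivalences come from Kauer moves, which slide one edge along its neighbours [Kau]. Soto extended these moves to arbitrary sets of edges and showed that they compute all silting mutations in multiplicity one [So23, Theorem 3.10]. She then treated multiplicities that are invertible in the base field [So24]. Much less is known about the converse. Kauer moves connect each derived equivalence class in genus zero [Ant], and for triangulations they are the usual flips [MS]. On the other hand, Antipov found two graphs of genus two, with derived equivalent algebras, that no sequence of generalized Kauer moves connects ([Ant, Example 4.7], [So23, Remark 1.18]).

The goal of this paper is to describe mutation with no assumption on the characteristic, and to decide exactly which algebras it reaches. Hyperellipticity and parity are elementary invariants, given in Definition 3.2.

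**Theorem** (Theorems 1.6 and 3.4, Corollary 3.5). *Let $\Gamma$ and $\Gamma'$ be Brauer graphs with at least two edges and arbitrary multiplicities. Let the base field be algebraically closed, of any characteristic.*

1. *For every set $E$ of edges of $\Gamma$, the left mutation of $B_\Gamma$ over the projective module of the remaining edges is tilting. Its endomorphism algebra is the algebra of the graph obtained by the generalized Kauer move of $E$.*
2. *The following are equivalent.*
   - *$\Gamma$ and $\Gamma'$ are related by standard Kauer moves.*
   - *They are related by generalized Kauer moves.*
   - *$B_{\Gamma'}$ is the endomorphism algebra of an iterated silting mutation of $B_\Gamma$.*
   - *$B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent, both or neither of the graphs are hyperelliptic, and their parities agree when defined.*
3. *The derived equivalence class of $B_\Gamma$ consists of one, two or three mutation classes. More than one occurs only if $\Gamma$ has genus at least $2$ and either has one vertex or is bipartite with two vertices.*

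Part 1 is a direct computation, which avoids the coverings of [So24]. For the other parts we read a Brauer graph from the trajectories of a quadratic differential. This dictionary, in which crossing a wall is a flip, comes from [BS, HKK, BMQS], and it was applied to graded Brauer graph algebras in [CHQ]. We need to show that Kauer moves connect all the chambers in a component of a stratum whose poles of order at least two are all double. The key point is that a generalized Kauer move is a rotation by $\pi$ of the surface obtained by cutting along the fixed edges. This allows an induction on the number of moving edges. We then apply the classification of components due to Boissy [Boi] and Chen and Gendron [CG].

Section 1 proves part 1. Section 2 identifies Kauer classes with components of strata. Section 3 proves the classification and extends it to skew Brauer graphs.

## Notations and conventions

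The field $k$ is algebraically closed. Modules are right modules, and paths and morphisms are composed from right to left. Brauer graphs are finite and connected, and are considered up to isomorphism. We use the silting mutations $\mu^{\pm}(M;M_0)$ of [AI] in the perfect derived category; the summand $M_0$ is the one that is kept.

## 1. Generalized Kauer moves and silting mutations

In this section we fix the combinatorial setting and compute the endomorphism algebra of an arbitrary mutation.

### 1.1. Brauer graph algebras

**Definition 1.1.** A *Brauer graph* $\Gamma=(H,\iota,\sigma,m)$ consists of a finite set $H$ of half-edges, an involution $\iota$ of $H$ without fixed points, a permutation $\sigma$ of $H$, and a function $m:H/\sigma\to\mathbb Z_{>0}$. Its *vertices*, *edges* and *faces* are the orbits of $\sigma$, $\iota$ and $\sigma\iota$. The *perimeter* of a face is its cardinality. The *genus* $g$ is given by $2-2g=|H/\sigma|-|H/\iota|+|H/\sigma\iota|$.

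We write $s(h)$ for the vertex of $h$ and $[h]$ for its edge. The permutation $\sigma$ turns counterclockwise. Put $N(h)=m(s(h))\,|s(h)|$.

**Definition 1.2.** Take the quiver whose vertices are the edges of $\Gamma$, with an arrow $a_h:[h]\to[\sigma h]$ for each $h\in H$. Put $p(h,\ell)=a_{\sigma^{\ell-1}h}\cdots a_h$. The algebra $B_\Gamma$ is the quotient of the path algebra by the relations
$$a_{\iota\sigma h}\,a_h=0,\qquad p(h,N(h))=p(\iota h,N(\iota h))\qquad(h\in H).$$
We denote the common value in the second relation by $c_{[h]}$.

This is the usual algebra [Sch], with a redundant loop at each leaf of multiplicity one. It has a basis formed by the idempotents, the paths $p(h,\ell)$ with $0<\ell<N(h)$, and the elements $c_e$. The $c_e$ span the socle. The linear form $t$ equal to $1$ on each $c_e$ and to $0$ on the other basis elements is a symmetrizing form.

Let $P_e$ be the indecomposable projective module of the edge $e$. A path from $e$ to $f$ defines a morphism $P_e\to P_f$. If $n_v(e)$ is the number of half-edges of $e$ at the vertex $v$, then
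$$\dim\operatorname{Hom}(P_e,P_f)=\sum_v m(v)\,n_v(e)\,n_v(f).\tag{1}$$

**Theorem 1.3** (Antipov–Zvonareva [AZ, Lemma 3.1], Opper–Zvonareva [OZ, Theorem 7.12]). *Let $\Gamma,\Gamma'$ have at least two edges.*

1. *If $B_\Gamma\simeq B_{\Gamma'}$, then $\Gamma\simeq\Gamma'$.*
2. *$B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent if and only if the graphs have the same multiset of multiplicities and the same multiset of perimeters, and both or neither are bipartite.*

### 1.2. Generalized Kauer moves

Let $H'\subset H$ be stable under $\iota$, and put $J=H\setminus H'$. A vertex is *free* if it has no half-edge in $J$. For $j\in J$, let $S(j)$ be the maximal run of consecutive elements of $H'$ that immediately precedes $j$ in the cyclic order. It may be empty. The nonempty $S(j)$ are the maximal sectors of [So23].

**Definition 1.4** ([So23, So24]). The *generalized Kauer move* $\mu^+_{H'}(\Gamma)$ is obtained by removing every $S(j)$ and inserting it, in the same order, immediately after $\iota j$. The vertices keep their multiplicities. The move is *standard* if $H'$ is a single edge.

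The move is clearly invertible. We write $\sim$ for the equivalence relation generated by standard moves and isomorphisms, and call its classes *Kauer classes*.

**Lemma 1.5.** *Any permutation of the multiplicities of $\Gamma$ is realized by a sequence of generalized Kauer moves.*

*Proof.* Let $J=\{j,\iota j\}$ be an edge that is not a loop. The move exchanges all the other half-edges at $s(j)$ with all the other half-edges at $s(\iota j)$, and changes nothing else. After exchanging the names $j$ and $\iota j$, we get $\Gamma$ with the multiplicities of these two vertices transposed. Since $\Gamma$ is connected, such transpositions generate all permutations. ∎

### 1.3. Compatibility with silting mutations

**Theorem 1.6.** *Put $P_J=\bigoplus_{e\in J/\iota}P_e$. Then $T=\mu^+(B_\Gamma;P_J)$ is tilting and $\operatorname{End}(T)\simeq B_{\mu^+_{H'}(\Gamma)}$.*

*Proof.* Let $\Gamma'=\mu^+_{H'}(\Gamma)$, with orientation $\sigma'$. If $s(h)$ is not free, let $r\ge1$ be minimal with $\sigma^rh\in J$, and put
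$$h^+=\sigma^rh,\qquad Q_h=P_{[h^+]},\qquad \varphi_h=p(h,r):P_{[h]}\to Q_h.$$
If $s(h)$ is free, put $Q_h=0$ and $\varphi_h=0$.

For $h\in H'$, every nonzero path from $[h]$ to an edge in $J$ factors through $\varphi_h$ or $\varphi_{\iota h}$. Hence $d=(\varphi_h,\varphi_{\iota h})$ is a left $\operatorname{add}(P_J)$-approximation. Put
$$T_{[h]}=\big(P_{[h]}\xrightarrow{\ d\ }Q_h\oplus Q_{\iota h}\big)$$
in degrees $-1$ and $0$, and put $T_{[j]}=P_{[j]}$ for $j\in J$. The sum $T$ of these complexes is silting [AI, Theorem 2.31]. It is tilting because $B_\Gamma$ is symmetric. The isomorphism below also shows that $T$ is basic, so the approximations are minimal.

*Generators.* We define $b_h:T_{[h]}\to T_{[\sigma'h]}$ in four cases.

- (a) If $h,\sigma h\in H'$, then $\sigma'h=\sigma h$. The map $b_h$ is $a_h$ in degree $-1$. In degree $0$ it is the identity $Q_h\to Q_{\sigma h}$, and it vanishes on $Q_{\iota h}$.
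- (b) If $j\in J$ and $S(\iota j)$ begins with $h_0$, then $\sigma'j=h_0$. The map $b_j$ is the inclusion of $P_{[j]}=Q_{h_0}$.
- (c) If $j\in J$ and $S(\iota j)$ is empty, then $\sigma'j=j^+$ and $b_j=\varphi_j$.
- (d) If $h$ is the last element of $S(\iota j)$, then $\sigma'h=j^+$. The map $b_h$ is $\varphi_j$ on $Q_h=P_{[j]}$, and it vanishes on $Q_{\iota h}$.

These are chain maps. In (a) we have $\varphi_{\sigma h}a_h=\varphi_h$ and $\varphi_{\iota\sigma h}a_h=0$. In (d) we have $\varphi_ja_h=0$.

*Zero relations.* Let $h'=\sigma'h$. Suppose first that $h'\in H'$. In degree $0$ the image of $b_h$ lies in $Q_{h'}$, which $b_{\iota h'}$ kills. In degree $-1$ the composite is zero, either trivially or because $a_{\iota\sigma h}a_h=0$.

Suppose now that $h'\in J$. Then $h'=j^+$ and $b_h=\varphi_j\pi$, where $\pi$ is the identity in case (c) and the projection onto $Q_h$ in case (d). If $S(h')$ is empty, then $b_{\iota h'}b_h=\varphi_{\iota h'}\varphi_j\pi=0$. Otherwise $S(h')$ begins with $\sigma j$, and
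$$b_{\iota h'}b_h=(\varphi_{\sigma j}a_j\pi,\,0)=d\circ a_j\pi .$$
As $a_j\pi\circ d=0$, this map is null-homotopic.

*Cycle relations.* Let $C_h$ be the composite of the maps $b$ going around the vertex of $h$ in $\Gamma'$, starting at $h$, as many times as the multiplicity. For $j\in J$, the composite of the maps $b$ from $j$ to $j^+$ is $\varphi_j$. Hence $C_j=c_{[j]}=C_{\iota j}$.

For $h\in H'$, let $\gamma_{[h]}$ be the endomorphism of $T_{[h]}$ equal to $c_{[h]}$ in degree $-1$ and to zero in degree $0$. If $s(h)$ is not free, then $C_h$ is $c_{[h^+]}$ on $Q_h$ and zero elsewhere. The path $u=p(h^+,N(h)-r)$ has positive length and satisfies
$$u\varphi_h=c_{[h]},\qquad\varphi_hu=c_{[h^+]},\qquad\varphi_{\iota h}u=0 .$$
It therefore gives a homotopy $C_h\simeq-\gamma_{[h]}$.

If $s(h)$ is free, then $C_h=\gamma_{[h]}$. At each free vertex $v$ we multiply one of the maps $b_h$ by an $m(v)$-th root of $-1$. The zero relations are unaffected, and now $C_h\simeq-\gamma_{[h]}\simeq C_{\iota h}$ for all $h\in H'$. We obtain an algebra morphism $\Psi:B_{\Gamma'}\to\operatorname{End}(T)$.

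*Injectivity.* The form $f\mapsto t(\operatorname{tr}f^0)-t(\operatorname{tr}f^{-1})$, where $f^i$ is the component of degree $i$, vanishes on null-homotopic maps. It equals $1$ on each $\Psi(c_e)$. Every nonzero two-sided ideal of $B_{\Gamma'}$ contains some $c_e$, so $\Psi$ is injective.

*Dimensions.* Extend $n_v$ additively to projective modules, and put $\nu_v(e)=n_v(T_e^0)-n_v(T_e^{-1})$. Since $T$ is tilting, (1) gives
$$\dim\operatorname{Hom}(T_e,T_f)=\sum_vm(v)\,\nu_v(e)\,\nu_v(f).$$
If $h\in H'$ and $s(h)$ is not free, the ends of $[h^+]$ are the vertex of $h$ in $\Gamma$ and the vertex of $h$ in $\Gamma'$. Writing $n'_v$ for the incidence numbers of $\Gamma'$, we get $\nu_v=n'_v$ if $v$ is not free and $\nu_v=-n'_v$ if $v$ is free. By (1) for $\Gamma'$, the two algebras have the same dimension. ∎

Right mutation is inverse to left mutation [AI, Proposition 2.33], so it corresponds to the inverse move.

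## 2. Link with flat surfaces

The aim of this section is to identify Kauer classes with connected components of strata of quadratic differentials.

### 2.1. The Brauer graphs of a flat surface

**Definition 2.1.** A *flat surface* $X$ is a compact Riemann surface, possibly disconnected, with a meromorphic quadratic differential and a finite set of *marked points* containing all zeros and simple poles. Each component must contain a marked point and a pole of order at least two.

From now on, an unqualified "pole" has order at least two. A marked point of order $p-2$ has cone angle $p\pi$. For $\theta\in\mathbb R$, a *$\theta$-trajectory* is a maximal straight line of direction $\theta$ modulo $\pi$ with no marked point in its interior. It is a *separatrix* if it starts at a marked point. A *saddle connection* is a straight segment between marked points with none in its interior. A direction is *regular* if it contains no saddle connection. There are countably many saddle connections, so regular directions are dense.

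We use the following classical facts ([Str, §§7, 11], [BS, §3], [HKK, §2]).

- **(F1)** In each direction $\theta$, the trajectories that avoid the marked points and tend to a pole sweep out finitely many maximal strips and half-planes. Each boundary line carries finitely many marked points, and at least one.
- **(F2)** A double pole has a neighbourhood that is a half-infinite cylinder. At a pole of order $d\ge3$, the $\theta$-trajectories arrive along $d-2$ asymptotic directions, separated by $d-2$ half-planes. There are no other half-planes. The asymptotic directions turn continuously with $\theta$, and advance by one step when $\theta$ increases by $\pi$.
- **(F3)** If $\theta$ is regular, every separatrix tends to a pole, and the separatrices cut $X$ into strips and half-planes with one marked point on each boundary line.

Conversely, let $\Gamma$ and $H=H'\sqcup J$ be as before. Choose $z_e\in\mathbb C$ with $\operatorname{Im}z_e>0$ for each edge $e\subset H'$. For such an edge, take the strip $0\le\operatorname{Im}w\le\operatorname{Im}z_e$ with marked points $0$ and $z_e$. For an edge in $J$, take two half-planes, each with one marked boundary point, and regard them as the two sides of an infinitely wide strip. The two ends of a strip are its half-edges.

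For each $h$, glue the boundary ray on the counterclockwise side of the end $h$ to the ray on the clockwise side of the end $\sigma h$. This gives a flat surface $X(\Gamma,J,z)$ with the following features.

- A face of perimeter $p$ gives a marked point of order $p-2$.
- A free vertex gives a double pole.
- Each $j\in J$ gives an asymptotic direction, along which the ends of the strips of $S(j)$ are stacked.

**Definition 2.2.** Identify the half-planes of a flat surface $X$ in all directions $\theta\in\mathbb R$ by continuity, using (F2). A pairing of the half-planes links the asymptotic directions into cycles, by regarding each pair as an infinitely wide strip. These cycles and the double poles are the *vertices* of $X$. A *framing* is such a pairing, together with a positive integer for each vertex.

If $X$ is framed and $\theta$ is regular, then by (F3) the surface $X$, rotated by $-\theta$, is of the form $X(\Gamma,J,z)$. We write $\Gamma=\Gamma(X,\theta)$, and we only consider framings for which this graph is connected. It is determined by the framing and the orders in which the separatrices leave the marked points and reach the poles.

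The number of separatrices is twice the number of strips plus the number of half-planes. Hence the number $n(X)$ of strips is the same in all regular directions.

### 2.2. Changing the direction

**Lemma 2.3.** *There is a sign $\varepsilon$, depending only on orientation conventions, such that $X=X(\Gamma,J,z)$ satisfies $\Gamma(X,\varepsilon\pi)=\mu^+_{H'}(\Gamma)$.*

*Proof.* The directions $0$ and $\pm\pi$ have the same strips and half-planes. Only the names of the half-planes change. For $j\in J$, let $D_j$ be the side of the edge $[j]$ that faces $\sigma^{-1}j$ at the end $j$. It is paired with $D_{\iota j}$. The stack $S(j)$ lies at one end of $D_j$, and the stack at the other end is the one following $\iota j$.

By (F2), for the appropriate sign, each name $D_j$ passes to the neighbouring half-plane on the other side of $S(j)$. So $S(j)$ now lies at the other end of $D_j$, that is, it follows $\iota j$. ∎

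**Lemma 2.4.** *Let $R$ be a strip of a framed surface $X$ in a direction $\theta_1$, not necessarily regular. Let $Y$ be obtained by replacing $R$ with two half-planes, paired with each other. Then $n(Y)=n(X)-1$. Every $\theta$ close to $\theta_1$ that is regular for $X$ is regular for $Y$, and $\Gamma(Y,\theta)=\Gamma(X,\theta)$.*

*Proof.* The surface $Y$ has the same cone angles and two more half-planes, which gives $n(Y)$. Its vertices are naturally those of $X$.

Assume $\theta_1=0$. At each end of $R$ we choose a curve, called a *gate*, as follows.

- If the end goes to a double pole, take a closed geodesic far out in the cylinder. It is not horizontal, and it bounds a half-infinite cylinder.
- Otherwise, take a vertical line far out, crossing the stack that contains this end and the two adjacent half-planes. It bounds a Euclidean half-plane.

We use a single gate if the two ends go to the same double pole or the same asymptotic direction. Let $U$ be the union of the regions beyond the gates. Far enough out, these regions are disjoint and contain no marked point.

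For small $\theta$, a $\theta$-trajectory entering $U$ stays there and tends to the pole. The order of the separatrices at this pole, or along this asymptotic direction, is the order in which they cross the gate.

The set $R\setminus U$ is a bounded quadrilateral. For small $\theta$, the $\theta$-trajectory through its centre crosses it from gate to gate along a segment $\ell$. This trajectory then stays in $U$ at both ends, so no separatrix meets $\ell$.

The surface $X\setminus(U\cup\ell)$ embeds isometrically in $Y$: the two pieces of the quadrilateral go into the two new half-planes. Cut the gates at the endpoints of $\ell$, and prolong the pieces by vertical rays in the new half-planes. The resulting curves are gates in $Y$, with the same trapping property.

Thus each separatrix follows the same path in $X$ and in $Y$ until it crosses a gate, or forever if it crosses none. The separatrices arrive in the same order, and the two new half-planes are inserted exactly where $\ell$ meets the gates. Pairing these half-planes restores the order in $X$. ∎

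The next proof uses the boundary of the convex core of [HKK].

**Lemma 2.5.** *Let $X=X(\Gamma,J,z)$ with $H'\ne\emptyset$.*

1. *There is a non-regular direction $\theta_0$ such that $X$ has a strip in every direction outside $\theta_0+\pi\mathbb Z$.*
2. *If $J\neq\emptyset$ and $H'$ contains at least two edges, then $z$ can be chosen so that $X$ has a strip in every direction.*

*Proof.* Call a saddle connection *outer* if all the rays leaving it transversally on one given side tend to a pole without meeting a marked point. Suppose that an outer saddle connection is not parallel to $\theta$. By (F1), all but countably many $\theta$-trajectories crossing it lie in strips or half-planes. A saddle connection cannot meet the interior of a half-plane, since a line entering it transversally never leaves. So $X$ has a strip in direction $\theta$.

Consider a nonempty stack $S(j)$. Draw it in the plane as the region to the right of an ascending broken line of marked points $w_0,\dots,w_r$. The steps of this line are the vectors $z_{[h]}$ for $h\in S(j)$, and there is a half-plane above and below the stack.

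The right boundary of the convex hull of $w_0,\dots,w_r$ consists of saddle connections, with total vector $\sum_{h\in S(j)}z_{[h]}$. They are outer, because a ray leaving the hull to the right stays in the stack or enters one of the two half-planes for good. At a free vertex $v$ the broken line is periodic, and the same construction gives an outer saddle connection parallel to $\sum_{h\in v}z_{[h]}$. Since $H'\neq\emptyset$, an outer saddle connection exists. This proves 1.

For 2, connectedness gives a nonempty $S(j)$. Let $e$ be the edge at the bottom of this stack. Put $z_e=1+i$ and $z_f=i$ for $f\ne e$.

If $S(j)$ involves another edge, then $w_1$ lies strictly to the right of the chord $w_0w_r$. The hull then provides two non-parallel outer saddle connections. Otherwise $S(j)$ provides an outer saddle connection parallel to $1+i$. A second edge of $H'$ occurs in another stack or at a free vertex, whose total vector is not parallel to $1+i$. Again there are two non-parallel outer saddle connections. ∎

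**Proposition 2.6.**

1. *For every $\Gamma$ and $H'$, we have $\mu^+_{H'}(\Gamma)\sim\Gamma$.*
2. *For a framed surface $X$, the graphs $\Gamma(X,\theta)$ with $\theta$ regular lie in one Kauer class.*

*Proof.* We prove both statements by induction on $n$, where $n=|H'/\iota|$ in 1 and $n=n(X)$ in 2. For $n=0$ the move is trivial. The surface is then a union of cones, and $\Gamma(X,\theta)$ is constant.

Let $n\ge1$. We first show:

$(\ast)$ *If $n(X)=n$ and $X$ has a strip in every direction of an open interval $I$, then the Kauer class of $\Gamma(X,\theta)$ is the same for all regular $\theta\in I$.*

Indeed, let $\theta_1\in I$. By Lemma 2.4, for regular $\theta$ near $\theta_1$ the graphs $\Gamma(X,\theta)$ are graphs of a single surface $Y$ with $n(Y)=n-1$. They are equivalent by induction. As regular directions are dense and $I$ is connected, $(\ast)$ follows.

We prove 1. The move is trivial if $J=\emptyset$, and standard if $n=1$. Otherwise choose $z$ as in Lemma 2.5(2) and apply $(\ast)$ to $X(\Gamma,J,z)$ with $I=\mathbb R$. By Lemma 2.3, the directions $0$ and $\varepsilon\pi$ give $\Gamma$ and $\mu^+_{H'}(\Gamma)$.

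We prove 2. By Lemma 2.5(1) and $(\ast)$, the class is constant on each component of $\mathbb R\setminus(\theta_0+\pi\mathbb Z)$. These components contain all regular directions. By Lemma 2.3 and statement 1, consecutive components give the same class. ∎

**Remark 2.7.** Statement 1 holds up to isomorphism. It does not contradict [So23, Example 1.16], where the names of the edges are kept fixed.

### 2.3. Kauer classes and components of strata

The surfaces $X(\Gamma,\emptyset,z)$ belong to the stratum of quadratic differentials of genus $g$ with one double pole for each vertex and one marked point of order $p-2$ for each face of perimeter $p$. These points are not labelled. The surfaces depend continuously on $z$, so they lie in a single connected component, which we denote by $\mathcal C(\Gamma)$. Rotation preserves components. By (F3), every component of such a stratum is therefore of the form $\mathcal C(\Gamma)$.

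**Theorem 2.8.** *We have $\Gamma\sim\Gamma'$ if and only if $\mathcal C(\Gamma)=\mathcal C(\Gamma')$ and the two graphs have the same multiset of multiplicities.*

*Proof.* Suppose that the two conditions hold. By Lemma 1.5 and Proposition 2.6(1), we may ignore the multiplicities. By Proposition 2.6(2), each surface $X$ of the stratum determines a Kauer class.

This class is locally constant. Indeed, in a regular direction each separatrix crosses transversally, after a finite length, a closed geodesic bounding a half-infinite cylinder. These crossings and their cyclic orders persist under small deformations of $X$. Hence the class is constant on components, and $\Gamma\sim\Gamma'$.

Conversely, let $\Gamma'=\mu^+_{H'}(\Gamma)$. The multiplicities are preserved. Let $Y=X(\Gamma,J,z)$ with all $z_e=i$. This surface consists of half-planes and half-infinite cylinders glued along vertical boundaries. Hence all non-vertical directions are regular, and $\Gamma(Y,\theta)$ is constant between consecutive vertical directions. By Lemma 2.3, its values on the two sides of $\theta_1=\varepsilon\pi/2$ are $\Gamma$ and $\Gamma'$.

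Replace each pair of half-planes of direction $\theta_1$ by a strip. We obtain a surface $X$ all of whose poles are double. Applying Lemma 2.4 to these strips one after another gives $\Gamma(X,\theta)=\Gamma(Y,\theta)$ for regular $\theta$ near $\theta_1$. So $X$ belongs to both $\mathcal C(\Gamma)$ and $\mathcal C(\Gamma')$. ∎

## 3. Classification up to Kauer moves

We now recall the classification of components, express it in terms of graphs, and prove the main theorem.

### 3.1. Hyperellipticity and parity

Forgetting the marked points of order $0$ does not change the set of components, since the forgetful map is open with connected fibres. Each component consists either of squares of abelian differentials or of non-squares. A component is *hyperelliptic* if each of its surfaces has an involution preserving the differential, with quotient a sphere.

Consider an abelian differential with zeros of even order, two simple poles and no other poles. Truncating its two cylinders and gluing the cuts gives a compact translation surface of genus $g+1$. The spin parity of that surface is the *parity* of the differential. It is constant on components [Boi, §5].

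**Theorem 3.1** (Boissy [Boi, Theorems 1.1 and 1.2], Chen–Gendron [CG, Theorem 1.3]). *Consider a stratum of quadratic differentials of genus $g$ with at least one double pole, no pole of higher order and no marked point of order $0$. Its locus of squares and its locus of non-squares are each empty or connected, with the following exceptions for $g\ge2$.*

1. *The non-squares of type $(4g-2,-2)$ or $(2g-1,2g-1,-2)$ form two components, exactly one of which is hyperelliptic.*
2. *The squares of abelian differentials of type $(n_1,\dots,n_r,-1,-1)$ have one hyperelliptic component if $(n_1,\dots,n_r)$ is $(2g)$ or $(g,g)$, and none otherwise. They have two non-hyperelliptic components, distinguished by parity, if $g\ge3$ and all $n_i$ are even. Otherwise they have one.*

*For $g\ge 2$ there are no other hyperelliptic components.*

In genus $0$ all strata are connected. In genus $1$ the components are indexed by divisors of the greatest common divisor of the orders. This number is $1$ or $2$ here, and the divisor $2$ corresponds to the squares. Another proof of the classification is given in [AA].

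**Definition 3.2.**

- Let $\Gamma$ have genus at least $2$. As long as there is a face of perimeter $2$, delete one of its two edges. Call the result $\Gamma^{\mathrm{red}}$. The graph $\Gamma$ is *hyperelliptic* if $\sigma\iota=\iota\sigma$ in $\Gamma^{\mathrm{red}}$. Graphs of genus at most $1$ are not called hyperelliptic.
- Let $\Gamma$ be bipartite with two vertices, and let all its perimeters be congruent to $2$ modulo $4$. List the edges counterclockwise at one vertex and clockwise at the other. For a set $A$ of edges, let $\operatorname{inv}(A)$ be the number of pairs in $A$ that occur in opposite orders in the two lists. The *parity* of $\Gamma$ is the sign of
$$\Sigma(\Gamma)=\sum_{|A|\text{ odd}}(-1)^{\operatorname{inv}(A)} .$$

The relation $\sigma\iota=\iota\sigma$ is the obstruction used in [So23, Remark 1.18]. The computation of parity below is the usual one for permutations; compare [Zor].

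**Proposition 3.3.**

1. *$\mathcal C(\Gamma)$ consists of squares if and only if $\Gamma$ is bipartite.*
2. *For $g\ge2$, the graph $\Gamma$ is hyperelliptic if and only if $\mathcal C(\Gamma)$ becomes a hyperelliptic component after forgetting the marked points of order $0$.*
3. *When the parity of $\Gamma$ is defined, $\Sigma(\Gamma)$ is negative if $\mathcal C(\Gamma)$ is even and positive if it is odd.*

*Proof.* 1. The differential is a square exactly when its horizontal foliation is orientable. An orientation amounts to declaring each vertex a source or a sink so that every strip joins a source to a sink.

2. Forgetting a marked point of order $0$ merges the two adjacent strips. This deletes an edge of the corresponding face. So $\Gamma^{\mathrm{red}}$ is well defined up to isomorphism, and we may assume $\Gamma=\Gamma^{\mathrm{red}}$.

Suppose that $\sigma\iota=\iota\sigma$. The half-turns $w\mapsto z_e-w$ of the strips then define an involution of $X(\Gamma,\emptyset,z)$. It has at least $|H/\iota|\ge2g$ fixed points. By the Riemann–Hurwitz formula, an involution with quotient of genus $g'$ has $2g+2-4g'$ fixed points. So the quotient is a sphere.

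A move commutes with every automorphism of the underlying ribbon graph that preserves $H'$. Hence $\sigma\iota=\iota\sigma$ holds throughout the Kauer class. By Theorem 2.8, every surface of $\mathcal C(\Gamma)$ has such an involution.

Conversely, each of the four hyperelliptic components in Theorem 3.1 lies in the stratum of one of the following graphs, all of which satisfy $\sigma\iota=\iota\sigma$.

- $H=\mathbb Z/2n$, with $\sigma x=x+1$ and $\iota x=x+n$. The perimeters are $\{4g\}$ for $n=2g$ and $\{2g+1,2g+1\}$ for $n=2g+1$.
- $H=\mathbb Z/n\times\mathbb Z/2$, with $\sigma(x,y)=(x+1,y)$ and $\iota(x,y)=(x,y+1)$. The perimeters are $\{4g+2\}$ for $n=2g+1$ and $\{2g+2,2g+2\}$ for $n=2g+2$.

The component of such a graph is the unique hyperelliptic one of its stratum. By Theorem 2.8, every graph of this component is Kauer equivalent to it, up to multiplicities, and so satisfies $\sigma\iota=\iota\sigma$.

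3. Take all $z_e=i$. Truncating and gluing gives a translation surface $M$ made of a single cylinder. Cut it into a parallelogram with two opposite sides divided into the edges of $\Gamma$, in the orders of the two lists.

Let $\gamma_e$ be the closed geodesic joining the midpoints of the two copies of $e$, and let $c$ be the core curve. These curves span $H_1(M;\mathbb Z/2)$. We have $\gamma_e\cdot c=1$, and $\gamma_e\cdot\gamma_f=1$ exactly when $\{e,f\}$ is an inversion.

The spin parity is the Arf invariant of a quadratic form $\Phi$ on this space. It satisfies $\Phi(x+y)=\Phi(x)+\Phi(y)+x\cdot y$ and equals $1$ on simple closed geodesics avoiding the zeros [KZ, §3]. Therefore
$$\Phi\Big(\delta c+\sum_{e\in A}\gamma_e\Big)=|A|+\operatorname{inv}(A)+\delta\,(1+|A|)\qquad(\delta\in\{0,1\}).$$
The sum of $(-1)^\Phi$ over all $A$ and $\delta$ is a positive multiple of $(-1)^{\operatorname{Arf}\Phi}$. Summing over $\delta$ first shows that it equals $-2\Sigma(\Gamma)$. ∎

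### 3.2. The main theorem

**Theorem 3.4.** *For Brauer graphs $\Gamma,\Gamma'$ with at least two edges, the following are equivalent.*

1. *$\Gamma\sim\Gamma'$.*
2. *$\Gamma$ and $\Gamma'$ are related by generalized Kauer moves and their inverses.*
3. *$B_{\Gamma'}\simeq\operatorname{End}(T)$, where $T$ is obtained from $B_\Gamma$ by finitely many left or right silting mutations.*
4. *$B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent, both or neither of the graphs are hyperelliptic, and their parities agree when defined.*

*Proof.* Conditions 1 and 2 are equivalent by Proposition 2.6(1). Derived equivalences commute with mutation. So Theorem 1.6 shows that the endomorphism algebras in 3 are exactly the algebras of the graphs reached in 2. With Theorem 1.3(1), this gives the equivalence of 2 and 3.

If these conditions hold, the algebras are derived equivalent by 3, and $\mathcal C(\Gamma)=\mathcal C(\Gamma')$ by Theorem 2.8. Proposition 3.3 then gives 4.

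Assume 4. By Theorem 1.3(2), the graphs have the same multiplicities and define the same stratum. By Proposition 3.3(1), their components both consist of squares or both consist of non-squares. Theorem 3.1 and Proposition 3.3(2),(3) give $\mathcal C(\Gamma)=\mathcal C(\Gamma')$. Theorem 2.8 gives 1. ∎

**Corollary 3.5.** *Let $\Gamma$ have at least two edges and genus $g$, and let $\mathcal P$ be the multiset of its perimeters different from $2$. The Brauer graphs whose algebras are derived equivalent to $B_\Gamma$ form a single Kauer class, except in the following cases.*

| Graph | Genus | $\mathcal P$ | Kauer classes |
|---|---|---|---|
| one vertex | $g\ge2$ | $\{4g\}$ or $\{2g+1,2g+1\}$ | 2 |
| bipartite, two vertices | $g=2$ | $\{10\}$ or $\{6,6\}$ | 2 |
| bipartite, two vertices | $g\ge3$ | $\{4g+2\}$ | 3 |
| bipartite, two vertices | $g\ge3$ | $\{2g+2,2g+2\}$ | 3 if $g$ is even, 2 if $g$ is odd |
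| bipartite, two vertices | $g\ge3$ | any other, with all entries $\equiv2 \pmod 4$ | 2 |

*Proof.* By Theorems 1.3 and 2.8 and Proposition 3.3(1), these classes correspond to the components of the locus of squares if $\Gamma$ is bipartite, and of the locus of non-squares otherwise. We count them with Theorem 3.1. A face of perimeter $p$ has order $p-2$ for the quadratic differential and $(p-2)/2$ for its square root. ∎

**Example 3.6.** Antipov's pair of graphs is the case $g=2$, $\mathcal P=\{10\}$. For an example with three classes, join two vertices by seven edges, ordered $1,\dots,7$ counterclockwise at the first vertex. Order them clockwise at the second vertex as
$$\Gamma_1:\ 1\,7\,6\,5\,4\,3\,2,\qquad\Gamma_2:\ 1\,3\,2\,5\,4\,7\,6,\qquad\Gamma_3:\ 1\,5\,4\,3\,2\,7\,6 .$$
Each graph has one face, of perimeter $14$, and genus $3$. For equal multiplicities the three algebras are derived equivalent. Only $\Gamma_1$ is hyperelliptic.

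The edge $1$ occurs in no inversion, so $\Sigma$ is the sum of $(-1)^{\operatorname{inv}(A)}$ over all $A\subset\{2,\dots,7\}$. A reversed block of length $2$, $4$ or $6$ contributes a factor $2$, $-4$ or $-8$ respectively. Thus $\Sigma(\Gamma_1)=-8$, $\Sigma(\Gamma_2)=8$ and $\Sigma(\Gamma_3)=-8$.

The three graphs therefore represent the three Kauer classes. In particular, no sequence of mutations relates $B_{\Gamma_2}$ and $B_{\Gamma_3}$, although neither graph is hyperelliptic.

**Remark 3.7.** In each case of the table, $B_\Gamma$ has a tilting complex that cannot be reached from $B_\Gamma$ by any silting mutations, irreducible or not. Theorem 3.4 determines all the reachable endomorphism algebras. We do not determine the set of reachable complexes itself; see [Aih] for examples of disconnected tilting quivers.

### 3.3. Skew Brauer graphs

In a skew Brauer graph, $\iota$ may have fixed points, and the moves are defined by the same rule. Soto proved that they induce derived equivalences of skew Brauer graph algebras when $2$ and the multiplicities are invertible in $k$ [So24]. In this setting the classification has no exceptions.

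**Corollary 3.8.** *Consider two connected skew Brauer graphs with at least two edges. Suppose that they have the same positive number of $\iota$-fixed half-edges, the same multiset of multiplicities and the same cycle type of $\sigma\iota$. Then they are related by generalized Kauer moves. Under the above assumption on $k$, their algebras are derived equivalent.*

*Proof.* Replace each fixed half-edge by a loop bounding a new face of perimeter $1$, and call these faces distinguished. The other perimeters do not change. Such a loop still bounds its face after any move, and the moves of the new graph are exactly those of the skew graph.

No construction in Section 2 changes the marked points. So Theorem 2.8 holds for graphs with distinguished faces and strata with distinguished simple poles. The stratum at hand has a simple pole, so it contains no squares and is not an exception in Theorem 3.1. The classification of [CG] is stated for labelled singularities, so this stratum is connected. ∎
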